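# Large deviation for dissipative diffusions in Hilbert spaces: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng (2006) proved a large deviation principle for small diffusions in a Hilbert space, assuming that the dissipative drifts converge, that the noise covariance has vanishing trace, and that an exponential compact containment estimate holds. We show that the first two assumptions can be replaced by the law of large numbers, which is necessary, and we identify the rate function as an action integral. When the structural conditions on the coefficients are uniform on balls, exponential containment is equivalent to a local smoothing property of the uncontrolled process. The large deviation principle then holds if and only if the law of large numbers and local smoothing hold, and no exponential estimate is needed. We deduce the exact range of Fourier cutoffs for the stochastic Allen–Cahn, Cahn–Hilliard and viscous quasilinear equations, and dynamical large deviations for a nonreversible interface model.

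## 1. Introduction

Let $E$ and $U$ be real separable Hilbert spaces and let $W$ be a cylindrical Wiener process on $U$. We study the large deviations of

$$dX_n=b_n(X_n)\,dt+n^{-1/2}B_n(X_n)\,dW \tag{1.1}$$

as $n\to\infty$ through an infinite set of positive integers. The solution started at $x$ is denoted by $X_n^x$.

For general Markov processes a law of large numbers says little about exponentially rare events. We show that for dissipative equations it determines them, up to a question of compactness. That question can also be decided from the typical behavior of the process.

### 1.1. Background

Condition 1.11 of Feng [12] consists of the following assumptions.

- **(F1)** $b_n=C_n+F_n$. For each $n$, the maps $C_n$, $F_n$ and $B_n$ are Lipschitz, the last in the Hilbert–Schmidt norm. Each $C_n$ is $m$-dissipative, with $C_n0=0$. There is a densely defined $m$-dissipative operator $C$ such that every point of its graph is a limit of points of the graphs of $C_n$.
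- **(F2)** There are Lipschitz maps $F:E\to E$ and $B:E\to L(U,E)$ such that $F_n(x_n)\to F(x)$ and $\|B_n^*(x_n)p_n\|\to\|B^*(x)p\|$ whenever $x_n\to x$ and $p_n\to p$.
- **(F3)** $n^{-1}\|B_n(x_n)\|_{HS}^2\to0$ whenever $x_n$ converges.

Feng also assumes exponential compact containment:

- **(ECC)** For every compact $K\subset E$ and all $a,T>0$, there is a compact $K'\subset E$ with
$$\limsup_n\sup_{x\in K}\frac1n\log\mathbb P\big(X_n^x([0,T])\not\subset K'\big)\le-a.$$

Under these assumptions, [12, Theorem 1.10] gives a large deviation principle. Its rate function is expressed implicitly through the semigroup

$$V(t)f(x)=\lim_{n\to\infty,\ y\to x}\frac1n\log\mathbb E\,e^{nf(X_n^y(t))}. \tag{1.2}$$

Condition (F3) excludes hydrodynamic scalings, in which the trace is of order one and the noise changes the limiting drift. Condition (ECC) is checked in [12] with Lyapunov functions, at the cost of strong restrictions on the number of modes. We remove both obstacles.

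### 1.2. Basic setup and examples

We begin with two consequences of the main theorem. In both, $E=U=L^2(\mathbb T^d)$ and $d\ge1$ is arbitrary. Write $\mathcal C_T=C([0,T];E)$. The property of interest is:

- **(LDP)** For all $T>0$ and $x\in E$, there is a good rate function on $\mathcal C_T$ with which $X_n^{x_n}$ satisfies the large deviation principle at speed $n$, for every sequence $x_n\to x$.

Rate functions are understood to be infinite on paths that do not start at $x$.

**Example 1.1 (Allen–Cahn, Cahn–Hilliard and viscous quasilinear equations).** Let $\Lambda=\alpha(-\Delta)^p$, with $\alpha>0$ and $p\in\{1,2\}$, and put $\|x\|_{(s)}=\|(1+\Lambda)^{s/2}x\|$. Let $\mathcal N$ be Lipschitz from $E$ into the space with norm $\|\cdot\|_{(-1)}$. The three examples of [12] are

- $p=1$ and $\mathcal N(x)=-g(x)$;
- $p=2$ and $\mathcal N(x)=\Delta g(x)$;
- $p=1$ and $\mathcal N(x)=-\operatorname{div}g(x)$,

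where $g$ is a Lipschitz function on $\mathbb R$, vector valued in the last case.

Let $\sigma:E\to L^\infty(\mathbb T^d)$ be bounded and Lipschitz. Let $P_n$ be the projection onto the span of the products of the first $m_n$ trigonometric functions in each variable, where $m_n\to\infty$. Consider

$$dX_n=\big(-\Lambda P_nX_n+P_n\mathcal N(P_nX_n)\big)dt+n^{-1/2}P_n\sigma(P_nX_n)\,dW, \tag{1.3}$$

and set

$$\kappa_n=\operatorname{Tr}\big(P_n(1+\Lambda)^{-1}\big)\asymp\begin{cases}1,&d<2p,\\ \log m_n,&d=2p,\\ m_n^{d-2p},&d>2p.\end{cases}$$

**Theorem 1.2.** *If $\kappa_n/n\to0$, then (1.3) satisfies (LDP) with rate function*

$$\inf\Big\{\frac12\int_0^T\|v\|^2dt:\ \partial_t\phi=-\Lambda\phi+\mathcal N(\phi)+\sigma(\phi)v\Big\},$$

*where the equation is understood in the variational sense. If $|\sigma|$ is bounded away from zero, then $\kappa_n/n\to0$ is also necessary for (LDP).*

For the Allen–Cahn equation, [12] requires $m_n^{4d}=O(n)$. For the Cahn–Hilliard equation with $d\le3$ and the viscous equation with $d=1$, it requires $m_n^{3d}=O(n)$. In these last two cases Theorem 1.2 puts no restriction on the growth of $m_n$.

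**Example 1.3 (A nonreversible interface).** Let $a:\mathbb R^d\to\mathbb R^d$ be Lipschitz, with $(a(p)-a(q))\cdot(p-q)\ge\lambda|p-q|^2$ for some $\lambda>0$. On $(\mathbb Z/N\mathbb Z)^d$ consider

$$d\psi(t,i)=\operatorname{div}a(\nabla\psi)(t,i)\,dt+d\beta_i(t).$$

Here $\nabla$ is the forward difference, $\operatorname{div}=-\nabla^*$, and the $\beta_i$ are independent Brownian motions. The flux $a$ need not be a gradient, so no explicit invariant measure is available.

Let $P_N$ project onto the functions that are constant on the lattice cubes of side $1/N$, and let $\nabla_N,\operatorname{div}_N$ be the difference quotients of mesh $1/N$. With $n=N^d$, the height $X_n(t,\theta)=N^{-1}\psi(N^2t,\lfloor N\theta\rfloor)$ solves

$$dX_n=\operatorname{div}_Na(\nabla_NP_NX_n)\,dt+n^{-1/2}P_N\,dW. \tag{1.4}$$

Condition (F3) fails, since $n^{-1}\|P_N\|_{HS}^2=1$.

**Theorem 1.4.** *There is a Lipschitz, strongly monotone map $\bar a:\mathbb R^d\to\mathbb R^d$ such that (1.4) satisfies (LDP) with rate function*

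$$\frac12\int_0^T\|\partial_t\phi-\operatorname{div}\bar a(\nabla\phi)\|^2dt.$$

*The rate is infinite unless $\phi\in L^2(0,T;H^1)$ and the distribution inside the norm is square integrable.*

### 1.3. Technical assumptions and main results

For a fixed $\omega\ge0$, put

$$\Gamma_n(x,y)=2\langle b_n(x)-b_n(y),x-y\rangle+\frac1n\|B_n(x)-B_n(y)\|_{HS}^2-2\omega\|x-y\|^2 .$$

**Condition 1.5.**

1. For each $n$, the map $b_n:E\to E$ is Lipschitz on balls and satisfies $\langle b_n(x),x\rangle\le c_n(1+\|x\|^2)$, and $B_n$ is Lipschitz into the Hilbert–Schmidt operators. The constants may depend on $n$.
2. $\limsup_n\sup_{x,y\in K}\Gamma_n(x,y)\le0$ for every compact $K\subset E$.
3. There is a Lipschitz map $B:E\to L(U,E)$ such that $\|B_n^*(x_n)p_n\|\to\|B^*(x)p\|$ whenever $x_n\to x$ and $p_n\to p$.

This follows from (F1)–(F3), with $\omega=\operatorname{Lip}F$. It requires neither convergence of $b_n$ nor a bound on the trace. Its uniform version is the following.

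**Condition 1.6.** In addition to Condition 1.5:

1. Condition 1.5(2) holds for every ball $K$.
2. The maps $B_n:E\to L(U,E)$ have a common Lipschitz constant $L$, and $B_n(x)v\to B(x)v$ for all $x\in E$ and $v\in U$.

For additive noise, Condition 1.6(1) holds whenever every $b_n-\omega\,\mathrm{Id}$ is dissipative.

We characterize (LDP) by a *law of large numbers* and a *local smoothing* property. Throughout, $\tau$ is uniform on $[0,1]$ and independent of $W$.

- **(LLN)** For each $x\in E$ there is a nonrandom continuous path $t\mapsto S(t)x$ such that $X_n^{x_n}\to S(\cdot)x$ in probability, in every $\mathcal C_T$, whenever $x_n\to x$.
- **(LS)** For each $z\in E$ and each bounded sequence $x_n$, the $U$-valued random variables $B_n^*(z)X_n^{x_n}(\tau)$ are tight.

The rate function depends only on $S$ and $B$. To define it we use a form of Bénilan's integral solutions [2].

**Definition 1.7.** A path $\phi\in\mathcal C_T$ is an *$S$-solution with forcing* $f\in L^2(0,T;E)$ if, for all $y\in E$ and $0\le s\le t\le T$, the function $D(r)=\phi(r)-S(r-s)y$ satisfies

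$$\|D(t)\|^2\le\|D(s)\|^2+2\int_s^t\big(\omega\|D\|^2+\langle f,D\rangle\big)dr. \tag{1.5}$$

The *action* of $\phi$ is

$$I_T(\phi)=\inf\Big\{\frac12\int_0^T\|v\|^2dt:\ \phi\text{ is an $S$-solution with forcing }B(\phi)v\Big\}. \tag{1.6}$$

When $S$ is generated by an operator $A$ with $A-\omega\,\mathrm{Id}$ $m$-dissipative, the $S$-solutions are exactly the usual weak solutions of $\dot\phi\in A\phi+f$; see Section 5.

**Theorem 1.8.** *Assume Condition 1.5.*

*(a) (LDP) holds if and only if (LLN) and (ECC) hold.*

*(b) Under Condition 1.6, (LDP) holds if and only if (LLN) and (LS) hold.*

*(c) Under Condition 1.6, (LLN) alone is equivalent to the weak form of (LDP): the lower bound for open sets and the upper bound for compact sets, with a lower semicontinuous rate function that has a zero.*

*(d) In each case the rate function is $I_T$. If (LDP) holds, then for $f\in C_b(E)$ the limit (1.2) exists, defines a semigroup, and is given by*

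$$V(t)f(x)=\sup\{f(\phi(t))-I_t(\phi):\phi(0)=x\}.$$

*Suppose in addition that $X_n(0)$ is independent of $W$ and satisfies a large deviation principle with good rate function $I^0$. Then $X_n$ is exponentially tight in $C([0,\infty);E)$ and satisfies the large deviation principle there, with good rate function $I^0(\phi(0))+\sup_TI_T(\phi)$.*

In the setting of [12], the criterion becomes deterministic.

**Corollary 1.9.** *Assume (F1)–(F3).*

*(a) Under (ECC), (LDP) holds with $S$ generated by $C+F$. Thus the rate function of [12, Theorem 1.10] is*

$$I^0(\phi(0))+\sup_T\,\inf\Big\{\frac12\int_0^T\|v\|^2dt:\ \dot\phi\in C\phi+F(\phi)+B(\phi)v\text{ on }[0,T]\Big\}.$$

*(b) Instead of (ECC), suppose that Condition 1.6(2) holds, that the $F_n$ have a common Lipschitz constant, and that (F3) holds uniformly on balls. Then the weak form of (LDP) holds with the same action. Moreover, (ECC) and (LDP) are each equivalent to the tightness of $B_n^*(z)e^{\tau C_n}x_n$ for every $z$ and every bounded sequence $x_n$.*

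This criterion can hold when neither the noise operator nor the semigroup is compact. In $L^2(\mathbb R^d;\mathbb C)$, let $P_n$ be the cutoff to frequencies at most $m_n$, where $m_n\to\infty$ and $m_n^d/n\to0$. Take $C_n=i\Delta P_n$ and $B_n=P_n\chi$, with $\chi$ real, smooth and compactly supported. The criterion follows from the local smoothing estimate $\|\chi e^{it\Delta}x\|_{L^2(0,1;H^{1/2})}\le c\|x\|$ of [9]. This is the reason for the name (LS).

Finally, the Hilbert–Schmidt term in $\Gamma_n$ cannot be omitted.

**Proposition 1.10.** *There are coefficients satisfying Conditions 1.5(1), 1.5(3) and 1.6(2), with every $b_n-\mathrm{Id}$ dissipative, for which (LLN) and (LS) hold but (LDP) fails.*

### 1.4. Relation to other results in the literature

The Hamilton–Jacobi method of [12] is developed in [13] and [20]. The weak convergence method of Budhiraja, Dupuis and Maroulas [5, 6] derives a large deviation principle from the convergence of all controlled processes. It has been applied to monotone equations [17, 19] and to much wider variational classes [18, 21, 22]. Those papers treat a fixed equation with Hilbert–Schmidt noise and give sufficient conditions. The later ones allow nonmonotone drifts and gradient noise, which we do not cover. Here the coefficients depend on $n$, the trace need not vanish, only the uncontrolled process is examined, and the conditions are necessary. For reversible diffusions, Fathi [11] gives a different equivalence, with the $\Gamma$-convergence of gradient flow functionals.

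For polynomial reaction terms, the Allen–Cahn threshold of Theorem 1.2 appears in Hairer and Weber [16] and in Cerrai and Debussche [8], in spaces of negative regularity. The $L^2$ result of [8] requires an additional power of the cutoff.

For even, uniformly convex nearest-neighbor potentials, the hydrodynamic limit in Example 1.3 is due to Funaki and Spohn [15], and the large deviations to Funaki and Nishikawa [14]. Cardaliaguet, Dirr and Souganidis [7] proved a scaling limit for a continuum model with a general monotone flux. Our verification of (LLN) for (1.4) uses tilted solutions as correctors, as in [7] and Armstrong and Dario [1], together with Minty's monotonicity argument.

The proof of Theorem 1.8 borrows the variational formula of [5] and the integral inequality of [2]. Its main step is Proposition 3.3.

### 1.5. Notation

The norm of $\mathcal C_T$ is $\|\cdot\|_T$. Constants $c$ may change from line to line, and $o_P(1)$ denotes a term tending to zero in probability. For a continuous path $D$, define

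$$\Delta_{s,t}(D,f)=\sup_{r\in[s,t]}\Big\{\|D(r)\|^2-\|D(s)\|^2-2\int_s^r\big(\omega\|D\|^2+\langle f,D\rangle\big)\Big\}\ge0 .$$

If $\langle f,D\rangle\le\alpha\|D\|^2+\beta\|D\|$ with integrable $\alpha,\beta\ge0$, Gronwall's lemma gives

$$\sup_{[s,t]}\|D\|\le\Big(\|D(s)\|+\Delta_{s,t}(D,f)^{1/2}+\int_s^t\beta\Big)\exp\int_s^t(\omega+\alpha). \tag{1.7}$$

A sequence of continuous processes on $[0,T]$ is *contained* if, for every $\varepsilon>0$, there is a compact $K$ with $\mathbb P(X_n([0,T])\subset K)\ge1-\varepsilon$ for all $n$. By the usual total boundedness argument, it suffices to find for each $\varepsilon$ a compact $K$ with

$$\limsup_n\mathbb P\Big(\sup_{t\le T}\operatorname{dist}(X_n(t),K)>\varepsilon\Big)\le\varepsilon. \tag{1.8}$$

## 2. A general large deviation theorem

Condition 1.5 is assumed in this section. By its third part and the uniform boundedness principle, $\sup_n\sup_{x\in K}\|B_n(x)\|<\infty$ for every compact $K$. Under Condition 1.6 the same bound holds on balls.

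### 2.1. Controlled processes

A *controlled process* is a solution, on any stochastic basis, of

$$dX=b_n(X)\,dt+B_n(X)u\,dt+n^{-1/2}B_n(X)\,dW,$$

where $u$ is predictable and its *energy* $\frac12\int\|u\|^2dt$ is bounded by a constant. Controls are extended by zero after time $T$.

A *controlled sequence* $(X_n,u_n)$ has a common energy bound, and may be indexed by a subsequence. We write $f_n=B_n(X_n)u_n$. The following auxiliary property will be used.

- **(CC)** Every controlled sequence with nonrandom, convergent initial points is contained.

**Lemma 2.1.** *Fix $n$ and $x$, and let $G\subset\mathcal C_T$ be a Borel set.*

*(a) Suppose $\mathbb P(X_n^x\in G)\ge e^{-nM}$, $M'>M$ and $\theta<1-M/M'$. Then some controlled process started at $x$, with energy at most $M'$, lies in $G$ with probability at least $\theta$.*

*(b) If a controlled process started at $x$, with energy at most $M$, lies in $G$ with probability $\theta$, then $\mathbb P(X_n^x\in G)\ge\theta^{q/(q-1)}e^{-nqM}$ for every $q>1$.*

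*Proof.* (a) Write $X_n^x=\Phi(W)$. The variational formula [5, 6] states that, for bounded Borel $g$,

$$-\frac1n\log\mathbb Ee^{-ng(W)}=\inf_u\mathbb E\Big[\frac12\int_0^T\|u\|^2+g\Big(W+\sqrt n\int_0^\cdot u\Big)\Big],$$

where $u$ ranges over the square integrable predictable processes. For $g=M'1_{G^c}\circ\Phi$ the left side is at most $M$. Take $u$ nearly optimal. By Markov's inequality, the bracket is less than $M'$ with probability at least $\theta$. On that event the path lies in $G$ and the energy is less than $M'$. It remains to switch $u$ off when its energy reaches $M'$.

(b) Girsanov's theorem gives a measure $\mathbb P'$ under which the process has the law of $X_n^x$, with $\mathbb E'(d\mathbb P/d\mathbb P')^q\le e^{nq(q-1)M}$. Apply Hölder's inequality. □

Part (b) with $q=2$ shows that (ECC) implies (CC).

### 2.2. Coupling

Call $K\subset E$ *admissible* if it is compact, or if it is a closed ball and Condition 1.6 holds.

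**Lemma 2.2.** *Let $(X_n,u_n)$ be a controlled sequence, and let $Y_n$ solve (1.1) with the same Wiener process. The initial values are arbitrary. Let $K$ be admissible, and let $\zeta_n$ be the minimum of $T$ and the first time that $X_n$ or $Y_n$ leaves $K$. Then $\Delta_{0,\zeta_n}(X_n-Y_n,f_n)\to0$ in probability.*

*Proof.* By Itô's formula, this quantity is at most $T\sup_{K\times K}\Gamma_n$ plus the supremum of a martingale whose quadratic variation is at most $c/n$. □

Conditions 1.5(2) and 1.6(1) enter the proof of Theorem 1.8 only through this lemma.

Suppose that (LLN) holds. Then $X_n^x$ and $X_n^y$ are contained, so Lemma 2.2 and (1.7) give

$$\|S(t)x-S(t)y\|\le e^{\omega t}\|x-y\|.$$

Hence $S$ is jointly continuous, and the convergence in (LLN) is uniform over initial points in compact sets. The Markov property then shows that $S$ is a semigroup.

**Lemma 2.3.** *Assume (LLN). Let $(X_n,u_n)$ be a controlled sequence and let $K$ be admissible. Let $\tau_n\le T$ be stopping times, and let $\xi_n$ be $\mathcal F_{\tau_n}$-measurable with values in a fixed compact set. Then*

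$$1_{\{X_n([0,T])\subset K\}}\,\Delta_{\tau_n,T}\big(X_n-S(\cdot-\tau_n)\xi_n,\ f_n\big)\to0\quad\text{in probability.}$$

*Proof.* Let $Y_n$ solve (1.1) from $\xi_n$ at time $\tau_n$, with the same noise as $X_n$. Conditioning on $\mathcal F_{\tau_n}$ shows that $\|Y_n(\tau_n+\cdot)-S(\cdot)\xi_n\|_T\to0$ in probability. In particular $Y_n(\tau_n+\cdot)$ is contained. Apply Lemma 2.2 to the shifted processes, with $K$ enlarged to contain $Y_n$ with high probability. Replacing $Y_n$ by $S(\cdot-\tau_n)\xi_n$ changes $\Delta$ by $o_P(1)$, because $X_n$ and $\int\|f_n\|$ are bounded on the event in question. □

### 2.3. Limits of controlled paths

**Lemma 2.4.** *Assume (LLN). Let $(X_n,u_n)$ be a controlled sequence with energy at most $M$. Let $\Omega_n$ be events with $\inf_n\mathbb P(\Omega_n)>0$ on which $X_n$ stays in a fixed compact set $K$. Along a subsequence, one can choose sample points in $\Omega_n$ whose realizations $(\phi_n,v_n)$ of $(X_n,u_n)$ satisfy*

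$$\phi_n\to\phi\ \text{ in }\mathcal C_T,\qquad B_n(\phi_n)v_n\rightharpoonup f\ \text{ in }L^2(0,T;E).$$

*The limit $\phi$ is an $S$-solution with forcing $f$, and $I_T(\phi)\le M$.*

*Proof.* By Lemma 2.3 and a diagonal argument, we can choose the sample points so that

$$\Delta_{s,T}\big(\phi_n-S(\cdot-s)y,\ B_n(\phi_n)v_n\big)\to0 \tag{2.1}$$

for all rational $s\in[0,T]$ and all $y$ in a countable dense subset of $E$. Passing to a further subsequence, the forcings converge weakly and $\phi_n(s)$ converges to some $\phi(s)\in K$ for each rational $s$. Apply (1.7) and let $y\to\phi(s)$. This gives

$$\limsup_n\sup_{s\le t\le(s+h)\wedge T}\|\phi_n(t)-S(t-s)\phi(s)\|\le c\sqrt h .$$

Covering $[0,T]$ by finitely many such intervals shows that $\phi_n$ is Cauchy in $\mathcal C_T$. We pass to the limit in (2.1) and extend the result to all $s$ and $y$ by continuity. This proves (1.5).

For $p\in\mathcal C_T$, Condition 1.5(3) and dominated convergence give

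$$\Big|\int_0^T\langle f,p\rangle\Big|=\lim_n\Big|\int_0^T\langle v_n,B_n^*(\phi_n)p\rangle\Big|\le\sqrt{2M}\,\|B^*(\phi)p\|_{L^2(0,T;U)}.$$

By the Riesz representation theorem, $f=B(\phi)v$ for some $v$ of energy at most $M$. □

The action $I_T$ is lower semicontinuous. Indeed, if $\phi_k\to\phi$ and $v_k\rightharpoonup v$, then $B(\phi_k)v_k\rightharpoonup B(\phi)v$, and (1.5) passes to the limit.

### 2.4. The large deviation bounds

**Proposition 2.5.** *Assume (LLN). Let $x_n\to x$, and let $\phi\in\mathcal C_T$ start at $x$. Then*

$$\lim_{\delta\downarrow0}\limsup_n\frac1n\log\mathbb P(\|X_n^{x_n}-\phi\|_T<\delta)\le-I_T(\phi). \tag{2.2}$$

*If (CC) also holds, then for every $\delta>0$,*

$$\liminf_n\frac1n\log\mathbb P(\|X_n^{x_n}-\phi\|_T<\delta)\ge-I_T(\phi). \tag{2.3}$$

*Proof.* Suppose that the left side of (2.2) exceeds $-M$, and let $M'>M$. Along a subsequence there are $\delta_n\to0$ with $\mathbb P(\|X_n^{x_n}-\phi\|_T<\delta_n)\ge e^{-nM}$. Lemma 2.1(a) gives a controlled sequence of energy at most $M'$ for which the events $\Omega_n=\{\|X_n-\phi\|_T<\delta_n\}$ have probability bounded below.

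The processes equal to $X_n$ on $\Omega_n$ and to $\phi$ elsewhere converge, so they are contained. After shrinking $\Omega_n$, Lemma 2.4 applies and gives $I_T(\phi)\le M'$. This proves (2.2).

For (2.3), let $\phi$ be an $S$-solution with forcing $B(\phi)v$, and let $M$ exceed the energy of $v$. For $\rho>0$ put

$$p(t,y)=\big(\rho+B(y)B^*(y)\big)^{-1}B(y)v(t).$$

The spectral theorem gives

$$\|B^*(y)p\|\le\|v\|,\qquad\|B(y)B^*(y)p-B(y)v\|=\rho\|p\|\le\sqrt\rho\,\|v\|. \tag{2.4}$$

By Girsanov's theorem there is a controlled process started at $x_n$ whose control is $B_n^*(X_n(t))p(t,X_n(t))$ until the energy reaches $M$, and zero afterwards. We claim that $\mathbb P(\|X_n-\phi\|_T\ge\delta)\to0$ if $\rho$ is small.

Otherwise, (CC) and Lemma 2.4 give realizations $\phi_n\to\psi$ with $\psi(0)=x$ and $\|\psi-\phi\|_T\ge\delta$. By dominated convergence and (2.4),

$$\frac12\int_0^T\|B_n^*(\phi_n)p(t,\phi_n)\|^2\to\frac12\int_0^T\|B^*(\psi)p(t,\psi)\|^2<M.$$

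So for large $n$ the realized control is never switched off. Polarizing Condition 1.5(3) then identifies the forcing of $\psi$ as $B(\psi)B^*(\psi)p(\cdot,\psi)$. By (2.4), the comparison principle (Lemma 5.1) and (1.7),

$$\|\psi-\phi\|_T\le\sqrt\rho\,\|v\|_{L^1}\exp\big(\omega T+\operatorname{Lip}(B)\|v\|_{L^1}\big).$$

For small $\rho$ this is less than $\delta$, which proves the claim. Now apply Lemma 2.1(b), let $q\downarrow1$, and minimize over $M$ and $v$. □

**Lemma 2.6.** *Assume either (LDP), or both (LLN) and (CC). For every compact $K\subset E$ and all $a,T>0$, there is a compact $\mathcal K\subset\mathcal C_T$ such that $\mathbb P(X_n^x\notin\mathcal K)\le e^{-na}$ for all $n$ and all $x\in K$.*

*Proof.* Let $G_{j,\varepsilon}$ be the closed set of paths at distance at least $\varepsilon$ from the first $j$ terms of a dense sequence in $\mathcal C_T$. Every compact set is disjoint from $G_{j,\varepsilon}$ for large $j$. We claim that, for some $j=j(a,\varepsilon)$,

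$$\mathbb P(X_n^x\in G_{j,\varepsilon})\le e^{-na}\qquad\text{for all }n\text{ and all }x\in K.$$

Otherwise there are $n_j$ and $x_j\in K$ violating this bound for each $j$. Along a subsequence, $x_j$ converges and $n_j$ is either constant or strictly increasing. The constant case is impossible, because the laws are then tight by continuous dependence on the initial point.

Suppose that $n_j$ increases. Under (LDP), the rate function has infimum at most $a$ on every $G_{i,\varepsilon}$, which contradicts the compactness of its level sets. Under (LLN) and (CC), Lemmas 2.1(a) and 2.4 give a convergent subsequence of paths $\phi_j\in G_{j,\varepsilon}$, which is also impossible.

This proves the claim. Take $\mathcal K$ to be the closure of $\bigcap_{i\ge1}G_{j(a+i,1/i),1/i}^c$. □

Proposition 2.5 gives the weak large deviation principle, and Lemma 2.6 gives exponential tightness. By [10, Lemma 1.2.18] we obtain the following.

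**Theorem 2.7.** *Under Condition 1.5, (LLN) and (CC) imply (LDP) with rate function $I_T$.*

### 2.5. Proof of Theorem 1.8(a) and (d)

Sufficiency in (a) follows from Theorem 2.7, since (ECC) implies (CC).

Conversely, assume (LDP). Lemma 2.6 gives (ECC). Let $\phi$ be a zero of the rate function for the initial point $x$, and let $x_n\to x$. By the lower bound, there are $\delta_n\to0$ such that, for large $n$,

$$\mathbb P(\|X_n^{x_n}-\phi\|_T<\delta_n)\ge e^{-n\delta_n^2}.$$

Lemma 2.1(a) gives controlled processes $X_n$, started at $x_n$ and with energy at most $\delta_n$, that converge to $\phi$ in probability. Couple them with $Y_n=X_n^{x_n}$. Both sequences are contained, so Lemma 2.2 and (1.7) give $\|X_n-Y_n\|_T\to0$ in probability. Hence $X_n^{x_n}\to\phi$, which is (LLN).

We turn to (d). The rate function in case (a) is identified by Theorem 2.7; cases (b) and (c) are treated in Section 3.4. For $g\in C_b(\mathcal C_T)$ put $h_n(x)=n^{-1}\log\mathbb Ee^{ng(X_n^x)}$. By Varadhan's lemma, whenever $x_n\to x$,

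$$h_n(x_n)\to h(x):=\sup\{g(\phi)-I_T(\phi):\phi(0)=x\}.$$

This gives the formula for $V$. It also shows that $h$ is continuous and that $h_n\to h$ boundedly and uniformly on compact sets. Since $X_n(0)$ is exponentially tight, a second application of Varadhan's lemma gives

$$\frac1n\log\mathbb Ee^{ng(X_n)}\to\sup_x\{h(x)-I^0(x)\}=\sup_\phi\{g(\phi)-I^0(\phi(0))-I_T(\phi)\}.$$

The same argument, with the value at an intermediate time as the initial value, gives the semigroup property of $V$.

By Lemma 2.6, $X_n$ is exponentially tight in $\mathcal C_T$. Bryc's theorem and the lower semicontinuity of $I_T$ give the large deviation principle on $[0,T]$. The Dawson–Gärtner theorem extends it to $[0,\infty)$. A large deviation principle with good rate function on a Polish space implies exponential tightness. See [10] for these standard results. □

## 3. Local smoothing and compact containment

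Throughout Sections 3.1–3.3 we assume Condition 1.6 and (LLN). We prove that (CC) is equivalent to (LS).

Fix orthonormal bases of $E$ and $U$. Let $\Pi_k$ be the projection of $E$ onto the span of its first $k$ basis vectors, and put $\Pi_k^\perp=\mathrm{Id}-\Pi_k$. Let $Q_j$ be the projection of $U$ onto the orthogonal complement of its first $j$ basis vectors.

Conditions 1.5(3) and 1.6(2) imply that $B_n^*(x)p\to B^*(x)p$ in norm. Consequently,

$$\{B_n(z)v\}\ \text{ and }\ \{B_n^*(z)p\}\ \text{ are relatively compact} \tag{3.1}$$

when $n$ is arbitrary and $z,v,p$ range over compact sets.

### 3.1. Preliminary estimates

**Lemma 3.1.** *Given $R$, $M$ and $T$, there is $R'$ such that $\mathbb P(\|X_n\|_T>R')\to0$ for every controlled sequence with energy at most $M$ and $\|X_n(0)\|\le R$.*

*Proof.* Couple $X_n$ with $Y_n=X_n^0$, and put $D=X_n-Y_n$. By (LLN), there is $R_0$ such that $\|Y_n\|_T\le R_0$ with probability tending to one. On this event $\|f_n\|\le(c+L\|D\|)\|u_n\|$. By (1.7), $\|D\|\le R_1$ on $[0,t]$ whenever $\Delta_{0,t}(D,f_n)\le1$, where $R_1$ depends only on $R,M,T$.

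Apply Lemma 2.2 to the ball of radius $R'=R_0+R_1+1$. With probability tending to one, neither process reaches its boundary by time $T$. □

Define

$$\Theta_z(R,h)=\lim_{j\to\infty}\limsup_n\sup_{\|x\|\le R}\mathbb E\int_0^h1\wedge\|Q_jB_n^*(z)X_n^x(t)\|\,dt .$$

A sequence of $U$-valued variables $\eta_n$ that is bounded in probability is tight if and only if $\lim_j\limsup_n\mathbb E(1\wedge\|Q_j\eta_n\|)=0$. By Lemma 3.1 and a diagonal choice of initial points, (LS) is therefore equivalent to $\Theta_z(R,1)=0$ for all $z$ and $R$.

When $1/h$ is an integer, the Markov property and Lemma 3.1 give $\Theta_z(R,1)\le h^{-1}\Theta_z(R',h)$. Hence

$$\text{(LS)}\iff\Theta_z(R,h)=o(h)\ \text{ as }h\downarrow0,\ \text{ for all }z\text{ and }R. \tag{3.2}$$

**Lemma 3.2.** *Let $(X_n,u_n)$ be a controlled sequence with bounded initial points. Suppose either that (LS) holds, or that $u_n=v$ is nonrandom and independent of $n$. For every compact $K\subset E$ and every $\eta>0$, there is $j$ such that*

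$$\limsup_n\mathbb P\Big(\int_0^T\sup_{z\in K}\big|\langle u_n,Q_jB_n^*(z)(X_n-z)\rangle\big|\,dt>\eta\Big)\le\eta. \tag{3.3}$$

*Proof.* By Lemma 3.1, there is $R$ such that $\|X_n\|_T\le R$ with probability tending to one. In the second case, (3.3) follows from $\|Q_jv\|_{L^1}\to0$.

Assume (LS), and cut $[0,T]$ into equal intervals of length $h\le1$. On each interval, couple $X_n$ with the uncontrolled solution that has the same value at the left endpoint. By Lemmas 3.1 and 2.2 and by (1.7), the two differ by at most $c\sqrt h+o_P(1)$. Apply $\Theta_z(R,1)=0$ to the uncontrolled solutions and let $h\downarrow0$. This gives, for each $z$,

$$\lim_j\limsup_n\mathbb E\int_0^T1\wedge\|Q_jB_n^*(z)X_n\|\,dt=0 .$$

By the common Lipschitz constant and a finite net, the supremum over $z\in K$ can be put inside the integral. By (3.1), $Q_jB_n^*(z)z\to0$ uniformly in $n$ and $z\in K$. These quantities are bounded when $\|X_n\|_T\le R$, so the Cauchy–Schwarz inequality in time gives (3.3). □

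### 3.2. Local smoothing is sufficient

We follow the controlled path by an orbit of $S$, and restart the orbit whenever a finite-dimensional part of the error reaches $\delta$. Each restart removes about $\delta^2$ from the squared error, while the control can add only $O(\delta)$ in total. This bounds both the error and the number of restarts.

**Proposition 3.3.** *Let $(X_n,u_n)$ be as in Lemma 3.2, with nonrandom, convergent initial points. Then $X_n$ is contained.*

*Proof.* Choose $R$ with $\mathbb P(\|X_n\|_T\le R)\to1$. Let $\beta$ bound $\|B_n(S(t)\xi)\|$ for all $n$, $t\le T$ and $\|\xi\|\le R$. Put

$$\gamma(t)=\exp\Big(-2\int_0^t(\omega+L\|u_n\|)\Big).$$

Then $\gamma_*\le\gamma\le1$ for a constant $\gamma_*>0$. Fix $\delta\in(0,1)$ and an integer $N$ to be chosen later, and put $\eta=\delta/N$. The constants $c_1,\dots,c_4$ below do not depend on $\delta$ or $N$.

*Choice of projections.* Choose $k_0$ with $\sup_n\|\Pi_{k_0}^\perp X_n(0)\|^2\le\delta$. Given $k_i$, define the compact set

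$$K_i=\{S(t)\xi:\ t\le T,\ \xi\in\Pi_{k_i}E,\ \|\xi\|\le R\}.$$

Choose $j_i$ so that (3.3) holds for $K_i$ and $\eta$. By (3.1), we can then choose $k_{i+1}$ so that

$$\|\Pi^\perp_{k_{i+1}}z\|\le\eta,\qquad\|\Pi^\perp_{k_{i+1}}B_n(z)(\mathrm{Id}-Q_{j_i})\|\le\eta\qquad\text{for all }n\text{ and }z\in K_i. \tag{3.4}$$

*Stopping times.* We suppress the index $n$. Put $\tau_0=0$. Given $\tau_i$, let $\xi_i=\Pi_{k_i}X(\tau_i)$, replaced by $0$ if its norm exceeds $R$. Define

$$z_i(t)=S(t-\tau_i)\xi_i\in K_i,\qquad D_i=X-z_i,$$

$$\tau_{i+1}=T\wedge\inf\{t\ge\tau_i:\ \|\Pi_{k_{i+1}}D_i(t)\|\ge\delta\}.$$

Consider the event on which $\|X\|_T\le R$ and, for every $i<N$, both $\Delta_{\tau_i,T}(D_i,f)$ and the integral in (3.3) for $(K_i,j_i)$ are at most $\eta$. By Lemmas 2.3 and 3.2, its probability is at least $1-\delta-o(1)$. We work on this event.

*One step.* Put $q_i=\gamma(\tau_i)\|D_i(\tau_i)\|^2=\gamma(\tau_i)\|\Pi_{k_i}^\perp X(\tau_i)\|^2$. We have

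$$\langle f,D_i\rangle\le L\|u\|\|D_i\|^2+|\langle B_n(z_i)u,D_i\rangle| .$$

On $[\tau_i,\tau_{i+1})$, split $u$ by $Q_{j_i}$ and $D_i$ by $\Pi_{k_{i+1}}$. By (3.4),

$$|\langle B_n(z_i)u,D_i\rangle|\le|\langle u,Q_{j_i}B_n^*(z_i)D_i\rangle|+\beta\delta\|u\|+\eta\|u\|\|D_i\| .$$

Gronwall's lemma therefore gives, for $t\in[\tau_i,\tau_{i+1}]$,

$$\gamma(t)\|D_i(t)\|^2\le q_i+2\beta\delta\int_{\tau_i}^t\|u\|+c_1\eta . \tag{3.5}$$

If $\tau_{i+1}<T$, then orthogonality and (3.4) give

$$\|D_i(\tau_{i+1})\|^2\ge\delta^2+\|\Pi^\perp_{k_{i+1}}X(\tau_{i+1})\|^2-2R\eta .$$

This also holds when $\tau_{i+1}=\tau_i$. Combining it with (3.5), we obtain

$$q_{i+1}+\gamma_*\delta^2\le q_i+2\beta\delta\int_{\tau_i}^{\tau_{i+1}}\|u\|+c_2\eta . \tag{3.6}$$

*Summation.* We have $q_0\le\delta$ and $N\eta=\delta$, and $\int_0^T\|u\|$ is bounded. Summing (3.6) gives

$$q_i+i\gamma_*\delta^2\le c_3\delta\qquad\text{whenever }i\le N\text{ and }\tau_i<T .$$

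Choose $N>c_3/(\gamma_*\delta)$. Then $\tau_N=T$. By (3.5), the path $X$ stays within $c_4\sqrt\delta$ of the compact set $K_0\cup\dots\cup K_{N-1}$. Since $\delta$ is arbitrary, (1.8) holds. □

### 3.3. Local smoothing is necessary

**Proposition 3.4.** *(CC) implies (LS).*

*Proof.* Fix $z$, $R$ and $h\le1$. Choose increasing $n_j$, and uncontrolled solutions $Y_j$ of index $n_j$ started in the ball of radius $R$, such that

$$g_j(t)=Q_jB_{n_j}^*(z)Y_j(t)\quad\text{satisfies}\quad\mathbb E\int_0^h1\wedge\|g_j\|\,dt\ge\Theta_z(R,h)-\frac1j .$$

By Lemma 3.1, there is $R'$, independent of $h$, such that $Y_j$ stays in the ball of radius $R'$ up to time $1$ with probability tending to one.

Fix $\mu>0$. Let $X_j$ start at $z$, be driven by the same noise as $Y_j$, and have the control $u_j=\mu g_j1_{\{\|Y_j\|\le R'\}}$ on $[0,h]$. This is a controlled sequence.

We first show that $X_j\to S(\cdot)z$ in probability. For any realizations $(\phi_j,v_j)$ with $\phi_j$ convergent, and any continuous $p$, (3.1) gives

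$$\int_0^h\langle B_{n_j}(\phi_j)v_j,p\rangle=\int_0^h\langle v_j,Q_jB_{n_j}^*(\phi_j)p\rangle\to0 .$$

Thus every limit provided by Lemma 2.4 has zero forcing, and equals $S(\cdot)z$ by (1.7). If the events $\{\|X_j-S(\cdot)z\|_h\ge\varepsilon\}$ had probability bounded below along a subsequence, (CC) and Lemma 2.4 would give a contradiction.

Put $\epsilon(h)=\sup_{t\le h}\|S(t)z-z\|$, and write

$$Q_jB_{n_j}^*(X_j)(X_j-Y_j)=-g_j+r_j .$$

By the common Lipschitz constant and the convergence $Q_jB_{n_j}^*(z)z\to0$, we have $\sup_{t\le h}\|r_j\|\le c\,\epsilon(h)+o_P(1)$. Here and below, $c$ does not depend on $\mu$ or $h$. Lemma 2.2 now gives

$$0\le\|X_j(h)-Y_j(h)\|^2\le c+2\mu\int_0^h\langle g_j,-g_j+r_j\rangle+o_P(1).$$

Since $2\langle g,-g+r\rangle\le-\|g\|^2+\|r\|^2$, it follows that

$$\int_0^h\|g_j\|^2\le\frac c\mu+c\,h\,\epsilon(h)^2+o_P(1).$$

The functions $g_j$ do not depend on $\mu$. Letting $j\to\infty$ and then $\mu\to\infty$ gives $\Theta_z(R,h)\le c\,h\,\epsilon(h)$. By (3.2), (LS) holds. □

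### 3.4. Proof of Theorem 1.8(b) and (c)

(b) If (LLN) and (LS) hold, Proposition 3.3 gives (CC), and Theorem 2.7 applies. Conversely, (LDP) gives (LLN) and (ECC) by part (a). Hence (CC) holds, and Proposition 3.4 gives (LS).

(c) Assume (LLN). The bound (2.2) does not require (CC). For (2.3), let $\phi$ be an $S$-solution with forcing $B(\phi)v$, and use the control $u_n=v$. The controlled sequence is contained, by Proposition 3.3. Every limit $\psi$ in Lemma 2.4 has forcing $B(\psi)v$, so $\psi=\phi$ by Lemma 5.1 and (1.7). Hence $X_n\to\phi$ in probability, and Lemma 2.1(b) gives (2.3). Together, (2.2) and (2.3) give the weak form of (LDP) with rate function $I_T$.

For the converse, repeat the proof of (LLN) in Section 2.5. Instead of using the containment of $Y_n$, stop when $\|X_n-Y_n\|=1$ and apply Lemma 2.2 to a ball. □

## 4. Application to special cases

### 4.1. Convergent dissipative drifts

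*Proof of Corollary 1.9.* Let $z_n$ solve $\dot z_n=C_nz_n+F(z_n)$, with $z_n(0)=x_n\to x$. After subtraction of $\operatorname{Lip}(F)\,\mathrm{Id}$, the operators $C_n+F$ and $C+F$ are $m$-dissipative, and the former converge to the latter in the graph sense of (F1). Such convergence implies locally uniform convergence of the semigroups [4]. Hence $z_n\to S(\cdot)x$, where $S$ is generated by $C+F$.

(a) Take $\omega=\operatorname{Lip}F$. By (ECC), $X_n=X_n^{x_n}$ is contained. On compact sets, $F_n\to F$ and $n^{-1}\|B_n\|_{HS}^2\to0$ uniformly. Itô's formula gives $\Delta_{0,T}(X_n-z_n,0)\to0$ in probability, and (1.7) gives (LLN). Theorem 1.8 and the uniqueness of rate functions complete the proof.

(b) Let $\omega$ be the common Lipschitz constant of the $F_n$. Then Condition 1.6 holds. Stop when $\|X_n-z_n\|=1$, and use

$$\|F_n(X_n)-F(z_n)\|\le\omega\|X_n-z_n\|+o(1).$$

The computation in (a) again gives (LLN), now without (ECC).

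Similarly, Itô's formula and Lemma 3.1 give $\|X_n^x(t)-e^{tC_n}x\|\le ct+o_P(1)$, uniformly for $\|x\|\le R$ and $t\le1$. So $\Theta_z(R,h)$ differs by $O(h^2)$ from the same quantity formed with $e^{tC_n}x$. The equivalence (3.2) also holds for these deterministic flows, since they preserve balls centered at $0$. Thus (LS) is equivalent to the stated tightness, and Theorem 1.8 applies. □

### 4.2. Allen–Cahn, Cahn–Hilliard and viscous quasilinear equations

*Proof of Theorem 1.2.* Conditions 1.5(1), 1.5(3) and 1.6(2) hold, with $B(x)$ equal to multiplication by $\sigma(x)$. The Hilbert–Schmidt term in $\Gamma_n$ may be large, so we verify the conclusion of Lemma 2.2 directly.

Put $A=1+\Lambda$ and $\ell=\operatorname{Lip}\mathcal N$. For an adapted process $X$, define

$$Z^X(t)=n^{-1/2}\int_0^te^{-(t-s)A}B_n(X)\,dW .$$

By Lemma A.1, $\mathbb E\|Z^X\|_T^2\le c\kappa_n/n$, uniformly in $X$.

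Suppose that $\kappa_n/n\to0$. Let $X$ be controlled and $Y$ uncontrolled. Put $D=X-Y$, $Z=Z^X-Z^Y$ and $\tilde D=D-Z$. Then

$$\partial_t\tilde D=-\Lambda P_n\tilde D+Z+P_n\big(\mathcal N(P_nX)-\mathcal N(P_nY)\big)+f_n,$$

and consequently

$$\frac d{dt}\|\tilde D\|^2+\|P_n\tilde D\|_{(1)}^2\le2\|\tilde D\|^2+\ell^2\|D\|^2+2\langle Z+f_n,\tilde D\rangle . \tag{4.1}$$

Since $\|Z\|_T\to0$ in probability, the conclusion of Lemma 2.2 holds for every ball, with $\omega=1+\ell^2/2$.

Inequality (4.1) also holds when $Y$ solves the Galerkin equation without noise, provided we take $Z^Y=0$. For convergent initial points, these deterministic solutions converge in $\mathcal C_T$ to the variational solution of $\partial_t\phi=-\Lambda\phi+\mathcal N(\phi)$. This follows from the same energy estimate applied to $P_n(Y-\phi)$. Thus (4.1) gives (LLN).

Next let $Y$ be the deterministic solution started at $0$, and let $X=X_n^{x_n}$ with $x_n$ bounded. By (4.1), $\int_0^1\|P_n\tilde D\|_{(1)}^2$ is bounded in probability. Rellich's theorem shows that $P_nX(\tau)$ is tight, which gives (LS). Theorem 1.8(b) now yields (LDP), and Section 5 identifies the rate function.

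For necessity, assume (LDP) and take $X_n(0)=0$. Then $X_n$ is tight in $\mathcal C_1$. The difference $w_n=X_n-Z^{X_n}$ solves

$$\partial_tw_n=-Aw_n+X_n+P_n\mathcal N(X_n).$$

The bound $\|A^{3/4}e^{-tA}\|\le t^{-3/4}$ gives $\|w_n(1)\|_{(1/2)}\le c(1+\sup_{t\le1}\|X_n(t)\|)$. Hence $Z_n=Z^{X_n}(1)$ is tight. Each of its coordinates tends to zero, so $Z_n\to0$ in probability.

If $|\sigma|$ is bounded away from zero, the Itô isometry gives $\mathbb E\|Z_n\|^2\ge c^{-1}\kappa_n/n$. The Burkholder–Davis–Gundy inequality gives $\mathbb E\|Z_n\|^4\le c(\kappa_n/n)^2$. The Paley–Zygmund inequality now forces $\kappa_n/n\to0$. □

### 4.3. The interface model

*Proof of Theorem 1.4.* Condition 1.6 holds with $\omega=0$ and $B=\mathrm{Id}$. Lemma A.2 gives (LLN), with $S$ the flow of $\partial_t\phi=\operatorname{div}\bar a(\nabla\phi)$. Strong monotonicity gives

$$2\lambda\int_0^1\|\nabla_NP_N(X_n^x-X_n^0)\|^2dt\le\|x\|^2,\qquad\|X_n^x(t)-X_n^0(t)\|\le\|x\| .$$

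By the discrete Rellich theorem, the set $\bigcup_N\{y\in P_NE:\|y\|+\|\nabla_Ny\|\le r\}$ is relatively compact for each $r$. Since $X_n^0\to0$, property (LS) follows. Apply Theorem 1.8(b) and Section 5. □

### 4.4. A counterexample

*Proof of Proposition 1.10.* Let $E=U=\ell^2$, with basis $e_0,e_1,\dots$, and let $n\ge2$. For an integer $\ell_n\ge n^6$ to be chosen, let $\pi_n$ project onto the span of $e_{n+1},\dots,e_{n+2n\ell_n}$. Write $y=\langle x,e_0\rangle$ and $w=\pi_nx$.

Put $\sigma_n(y)=(1/n-|y|)_+$. Let $g_n(r)=n^3\min(r,1/n)$ for even $n$, and $g_n=0$ for odd $n$. Define

$$b_n(x)=g_n(\|w\|)e_0-\ell_nw,\qquad B_n(x)=e_0\otimes e_0+\sigma_n(y)\pi_n .$$

The stated conditions hold with $B=e_0\otimes e_0$. Itô's formula gives

$$d\|w\|^2=-2\ell_n\big(\|w\|^2-\sigma_n(y)^2\big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le4n^{-3}\|w\|^2dt. \tag{4.2}$$

Fix $n$ and let $\ell_n\to\infty$. On $[0,n]$ we have $\mathbb E|y(t)-y(s)|^2\le c_n|t-s|$, with $c_n$ independent of $\ell_n$. Variation of constants in (4.2) therefore gives $\mathbb E\big|\|w(t)\|^2-\sigma_n(y(t))^2\big|\to0$ for $t>0$, uniformly over initial points of norm at most $n$.

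By Girsanov's theorem and Pinsker's inequality, we can choose $\ell_n$ so that, for these initial points, the law of $y$ on $[0,n]$ is within $e^{-n^2}$ in total variation of the law of

$$d\bar y=g_n(\sigma_n(\bar y))\,dt+n^{-1/2}d\beta .$$

The drift of $\bar y$ vanishes outside $[-1/n,1/n]$. Hence $\bar y-\bar y(0)\to0$ in probability, locally uniformly in time. By (4.2), $\sup_{t\le T}\|w(t)\|^2\le\|w(0)\|^2+o_P(1)$ for bounded initial points. Also $\pi_nx_n\to0$ whenever $x_n$ converges. So (LLN) holds with $S(t)=\mathrm{Id}$, and (LS) holds because $\sigma_n\le1/n$.

Now start at $e_0$. For even $n$, the scale density of $\bar y$ equals $1$ to the left of $-1/n$ and $e^{-2n^2}$ to the right of $1/n$. Thus $\bar y$ reaches $-1$ before $2$ with probability at most $2e^{-2n^2}$. It follows that

$$\mathbb P\Big(\sup_{t\le1}|y(t)-(1-3t)|<\tfrac12\Big)\le3e^{-n^2}\qquad\text{for even }n .$$

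For odd $n$, Schilder's theorem shows that the closed tube of radius $1/4$ around the same path has probability at least $e^{-cn}$. No rate function is compatible with both bounds. □

## 5. A comparison principle for $S$-solutions

This section is deterministic. It uses only the joint continuity of $S$ and the identity $S(0)=\mathrm{Id}$.

**Lemma 5.1.** *If $\phi$ and $\psi$ are $S$-solutions with forcings $f$ and $g$, then $\Delta_{0,T}(\phi-\psi,f-g)=0$.*

*Proof.* Take a partition $(t_i)$ of $[0,t]$. On $[t_i,t_{i+1}]$ put

$$z_i(r)=S(r-t_i)\frac{\phi(t_i)+\psi(t_i)}2 .$$

We have $\|\phi-\psi\|^2\le2\|\phi-z_i\|^2+2\|\psi-z_i\|^2$, with equality at $t_i$. Apply (1.5) to both terms on the right and sum over $i$. This bounds $\|\phi(t)-\psi(t)\|^2-\|\phi(0)-\psi(0)\|^2$ by

$$4\sum_i\int_{t_i}^{t_{i+1}}\Big(\omega\|\phi-z_i\|^2+\omega\|\psi-z_i\|^2+\langle f,\phi-z_i\rangle+\langle g,\psi-z_i\rangle\Big)dr .$$

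As the mesh tends to zero, $z_i(r)-(\phi(r)+\psi(r))/2\to0$ uniformly. The sum therefore tends to $2\int_0^t\big(\omega\|\phi-\psi\|^2+\langle f-g,\phi-\psi\rangle\big)dr$. □

In particular, an $S$-solution is determined by its initial point and its forcing.

Suppose that $S$ is generated by a densely defined $A$ with $A-\omega\,\mathrm{Id}$ $m$-dissipative. The weak solution of $\dot\phi\in A\phi+f$ exists for every initial point and every $f\in L^2(0,T;E)$, and it satisfies (1.5); see [3, Chapter III]. It is therefore the unique $S$-solution. The same reasoning applies to the variational solutions in Theorems 1.2 and 1.4, which satisfy (1.5) by the energy identity.

## Appendix

### A.1. The stochastic convolution

**Lemma A.1.** *In the setting of Section 4.2, $\mathbb E\|Z^X\|_T^2\le c\kappa_n/n$, uniformly in $X$.*

*Proof.* For $j\ge0$, let $Z_j$ be the component of $Z^X$ along the eigenvectors of $A$ in $P_nE$ with eigenvalues in $[2^j,2^{j+1})$. Let $d_j$ be their number, and put $r_j=2^{-j}d_j$. Then $\sum_jr_j\le2\kappa_n$.

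Put $w=n\|Z_j\|^2$. The Burkholder–Davis–Gundy inequality gives $\sup_t\mathbb Ew(t)^2\le cr_j^2$. Itô's formula gives

$$dw\le(-2^{j+1}w+cd_j)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le cw\,dt .$$

Cover $[0,T]$ by at most $c2^j$ consecutive intervals of length $2^{-j}$. Let $O$ be the largest oscillation of $\mathcal M$ on one of them. Variation of constants, followed by integration by parts on each interval, gives $\sup_{t\le T}w\le c(r_j+O)$. Moreover $\mathbb EO^4\le c\,2^j2^{-2j}r_j^2$. Thus

$$\mathbb E\sup_{t\le T}w\le c\big(r_j+2^{-j/4}r_j^{1/2}\big)\le c\big(r_j+2^{-j/2}\big).$$

Sum over $j$ and use $\kappa_n\ge1$. □

### A.2. The law of large numbers for the interface

**Lemma A.2.** *There is a Lipschitz, strongly monotone $\bar a$ such that (1.4) satisfies (LLN), with $S$ the flow of $\partial_t\phi=\operatorname{div}\bar a(\nabla\phi)$.*

*Proof.* Fix $T\ge1$.

*Step 1: correctors.* For $p\in\mathbb R^d$, let $\psi=\psi_N$ solve

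$$d\psi=\operatorname{div}a(p+\nabla\psi)\,dt+d\beta,\qquad\psi(0)=0,$$

on $(\mathbb Z/N\mathbb Z)^d$. Its law is translation invariant and its mean is zero. Put $y(t)=\mathbb E\psi(t,0)^2$. Itô's formula gives

$$y'\le1-2\lambda\,\mathbb E|\nabla\psi(t,0)|^2 .$$

Shifting $\beta$ by $\int h$ changes $\psi$ by a function $w$ that satisfies

$$|w(t)|_{\ell^2}^2+2\lambda\int_0^t|\nabla w|_{\ell^2}^2\le t\int_0^t|h|_{\ell^2}^2 . \tag{A.1}$$

By the Gaussian Poincaré inequality, the average of $\psi(t)$ over a cube of side $k\le N$ therefore has variance at most $tk^{-d}$. Comparing $\psi(t,0)$ with this average gives

$$y\le ck^2\,\mathbb E|\nabla\psi(t,0)|^2+2tk^{-d}.$$

Hence $y'\le1-c^{-1}k^{-2}(y-2tk^{-d})$, and so $y(t)\le c(k^2+tk^{-d})$. Taking $k=\lfloor N^{2/3}\rfloor$, we obtain

$$\sup_{t\le TN^2}y(t)\le cN^{4/3},\qquad\int_0^{TN^2}\mathbb E|\nabla\psi(t,0)|^2dt\le cN^2 . \tag{A.2}$$

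Let $Z_N^p(t,\theta)=N^{-1}\psi(N^2t,\lfloor N\theta\rfloor)$. Then $\mathbb E\|Z_N^p(t)\|^2\le cN^{-2/3}$. By Itô's formula, uniformly in $s\le t\le T$,

$$\|Z_N^p(t)\|^2+2\lambda\int_s^t\|\nabla_NZ_N^p\|^2\le\|Z_N^p(s)\|^2+t-s+o_P(1).$$

Taking $s$ in a fine grid, we conclude that

$$\|Z_N^p\|_T=o_P(1),\qquad2\lambda\int_0^T\|\nabla_NZ_N^p\|^2\le T+o_P(1). \tag{A.3}$$

*Step 2: the effective flux.* Put $m_N(t)=\mathbb E\,a(p+\nabla\psi_N(t,0))$ and $\alpha_N=N^{-2}\int_0^{N^2}m_N$. Couple $\psi_N(s+\cdot)$ with the solution started from zero at time $s$. Monotonicity gives

$$\int_0^\infty|m_N(s+t)-m_N(t)|^2dt\le c\,y(s).$$

Averaging over $s$ and using (A.2), we get

$$\int_0^T|m_N(N^2t)-\alpha_N|^2dt\le cN^{-2/3}. \tag{A.4}$$

For large $N\le N'\le2N$, drive $\psi_N$ and $\psi_{N'}$ by the same Brownian motions on $\{0,\dots,N-1\}^d$. Let $w$ be their difference on this box. Take a cutoff $0\le\chi\le1$ that vanishes near the boundary, equals one on the middle third, and satisfies $|\nabla\chi|\le c/N$. Testing the equation for $w$ against $\chi w$ and using (A.2) gives

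$$\lambda\,\mathbb E\int_0^{N^2}\sum_i\chi|\nabla w|^2\le\frac cN\,\mathbb E\int_0^{N^2}\sum_{i,j}|w(i+e_j)|\,|\nabla w(i)|\le cN^{d+2-1/3}.$$

Together with (A.4), this gives $|\alpha_N-\alpha_{N'}|\le cN^{-1/6}$. Summing over dyadic scales shows that $\alpha_N$ has a limit, which we call $\bar a(p)$.

For a fixed square integrable vector field $g$, the variance of $\int_0^T\langle a(p+\nabla_NZ_N^p),g\rangle$ is $O(N^{-d})$, by (A.1) and the Gaussian Poincaré inequality. Hence

$$\int_0^T\langle a(p+\nabla_NZ_N^p)-\bar a(p),g\rangle\,dt\to0\quad\text{in probability.} \tag{A.5}$$

For two slopes $p,q$, put

$$G=p-q+\nabla_N(Z_N^p-Z_N^q),\qquad H=a(p+\nabla_NZ_N^p)-a(q+\nabla_NZ_N^q).$$

The energy identity gives

$$\mathbb E\int_0^1\langle H,G\rangle=\mathbb E\int_0^1\langle H,p-q\rangle-\tfrac12\mathbb E\|Z_N^p(1)-Z_N^q(1)\|^2\to(\bar a(p)-\bar a(q))\cdot(p-q).$$

We have $\langle H,G\rangle\ge\lambda\|G\|^2\ge\lambda\operatorname{Lip}(a)^{-2}\|H\|^2$. By Jensen's inequality, the limit is at least $\lambda|p-q|^2$ and at least $\lambda\operatorname{Lip}(a)^{-2}|\bar a(p)-\bar a(q)|^2$. So $\bar a$ is strongly monotone and Lipschitz.

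*Step 3: identification of the limit.* Let $x_n\to x$. The component of $x_n$ orthogonal to $P_NE$ does not evolve and tends to zero, so we may assume $x_n\in P_NE$.

Every subsequence has a further subsequence along which (A.3) and (A.5) hold almost surely, for all rational $p$ and all $g$ in a countable dense set. Fix such a sample point. The difference $v_N=X_n-Z_N^0$ solves

$$\partial_tv_N=\operatorname{div}_N\big(a(\nabla_NX_n)-a(\nabla_NZ_N^0)\big).$$

So $\|v_N(t)\|$ is nonincreasing and $\int_0^T\|\nabla_Nv_N\|^2$ is bounded. By the Arzelà–Ascoli and discrete Rellich theorems, we can pass to a subsequence along which:

- $v_N(t)\rightharpoonup\phi(t)$, uniformly in $t$;
- $v_N\to\phi$ strongly in $L^2((0,T)\times\mathbb T^d)$;
- $\nabla_NX_n\rightharpoonup\nabla\phi$ and $a(\nabla_NX_n)\rightharpoonup J$ in $L^2$.

Then $\partial_t\phi=\operatorname{div}J$, $\phi\in\mathcal C_T$ and $\phi(0)=x$.

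Let $p$ be rational. On $(0,1)^d$ put

$$w_N=X_n-Z_N^p-p\cdot\lfloor N\theta\rfloor/N,\qquad H_N=a(\nabla_NX_n)-a(p+\nabla_NZ_N^p).$$

Away from the boundary, $\partial_tw_N=\operatorname{div}_NH_N$ and $H_N\cdot\nabla_Nw_N\ge0$. Moreover $w_N\to w=\phi-p\cdot\theta$ strongly, and $H_N\rightharpoonup H=J-\bar a(p)$.

Test the equation against $(P_N\chi)w_N$, where $0\le\chi\in C_c^\infty((0,T)\times(0,1)^d)$. In the limit we obtain

$$0\le\iint\Big(\tfrac12w^2\partial_t\chi-wH\cdot\nabla\chi\Big)=\iint\chi\,H\cdot\nabla w,$$

where the equality uses $\partial_tw=\operatorname{div}H$.

Thus, almost everywhere, $(J-\bar a(p))\cdot(\nabla\phi-p)\ge0$ for all rational $p$, and hence for all $p$. Taking $p=\nabla\phi-\varepsilon e$ with $e$ arbitrary and letting $\varepsilon\downarrow0$ gives $J=\bar a(\nabla\phi)$. By uniqueness, $\phi=S(\cdot)x$.

Finally, the monotone functions $\|v_N(\cdot)\|$ converge, both in $L^2(0,T)$ and at $t=0$, to the continuous function $\|\phi(\cdot)\|$. They therefore converge uniformly on $[0,T']$ for every $T'<T$. Together with the uniform weak convergence, this gives $\|v_N-\phi\|_{T'}\to0$. Since $T$ and the original subsequence were arbitrary, (LLN) follows from (A.3). □
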